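\documentclass[a4paper]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\proj}{\mathbb{P}}
\newcommand{\pone}{\mathbb{P}^1}
\newcommand{\oshf}{\mathcal{O}}
\newcommand{\ideal}{\mathcal{I}}
\newcommand{\base}{\mathfrak{b}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\crat}{\ol{\operatorname{Rat}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\stab}{stab}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pdeg}{pdeg}

\title{Orbit Degrees of Dynamical Systems on the Projective Line and Lines on a Quadric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Gotou's formula for the degree of the conjugation orbit of a possibly degenerate rational self-map of the projective line. We split the graph into its smooth components. For each component other than the diagonal, the base scheme of the orbit map is a sum of lines on the quadric of singular matrices, and blowing up these lines one at a time produces the formula term by term. The argument also applies to unions of smooth correspondences.
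\end{abstract}

\section{Introduction}

Throughout, the ground field $k$ is algebraically closed of characteristic zero, $G:=\operatorname{PGL}_2$, and $d\geq2$. Passing to graphs embeds the space of degree-$d$ self-maps of $\pone$ in the space $\crat_d\simeq\proj^{2d+1}$ of curves of bidegree $(d,1)$ on $\pone\times\pone$, and turns conjugation into the diagonal action of $G$. A curve $[F]\in\crat_d$ consists of the graph of a possibly constant map $F^{\mathrm{main}}$ and of vertical lines $\{P\}\times\pone$ with multiplicities $\depth_P[F]$. The points of positive depth are called holes (\cite{DeM05}).

Gotou \cite{Got26} compactifies the moduli space of dynamical systems by the Chow quotient of $\crat_d$. The iteration maps between these quotients rest on the following formula, \cite[Theorem 1.1]{Got26}, which we reprove.

\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:intro}
If the orbit of $[F]\in\crat_d$ has dimension three, then its reduced closure satisfies
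\[ (\#\stab_G[F])\,\deg\ol{G\cdot[F]}_{\mathrm{red}}
   =(d^3-d)-\sum_{P\in\pone}c_P(c_P-1)(3d+1-2c_P). \]
Here $c_P:=\depth_P[F]+1$ if $F^{\mathrm{main}}(P)=P$, and $c_P:=\depth_P[F]$ otherwise.
\end{theorem}

The proof in \cite{Got26} writes $F$ as a pair of binary forms $(f_+,f_-)$ by the Clebsch--Gordan isomorphism and marks their $2d$ roots. It finds the class of the marked orbit in a $\pone$-bundle over $(\pone)^{2d}$, and then expands a cubic expression in the two families of root multiplicities. The cases $f_+=0$ and $f_-=0$ are treated separately.

There are also general formulas for orbits in reducible representations. Timashev \cite[\S10]{Tim00} obtains one from intersection theory on varieties of complexity one. Deopurkar \cite[Theorem 1.3]{Deo26} obtains the equivariant class by Atiyah--Bott localization on a stacky weighted blow-up of the space $\proj^3$ of matrices, and deduces the case of Theorem~\ref{thm:intro} without holes (\cite[Theorem 1.2]{Deo26}). That blow-up is governed by Newton polygons formed from the irreducible summands of the representation.

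We decompose $F$ as a product instead of a sum. Hyperplane classes of orbit maps add under products, and every irreducible factor of $F$ defines a smooth curve. For a smooth curve, a first-order Taylor expansion identifies the base scheme of the orbit map: it consists of one line on the determinant quadric for each fixed point, counted with multiplicity. Ordinary blow-ups of these lines resolve the map, and each blow-up gives one term of the formula. The only intersection numbers needed are those of the blow-up of a smooth curve in a threefold. The proof also explains why multiple fixed points of $F^{\mathrm{main}}$ do not affect the degree. A blow-up gives a nonzero correction only when two components share it, and only one component of $F$ can be tangent to the diagonal.

The closest earlier argument is that of Aluffi and Faber for binary forms (\cite[Propositions 1.2 and 1.3]{AF93a}). Blowing up lines of the determinant quadric is their idea, and the contribution $3nc^2-2c^3$ of a line appears in their formula, where each line is blown up once. Repeated blow-ups governed by an order of contact occur in their work on plane curves \cite{AF93b}. What we add is the reduction to smooth factors with Lemma~\ref{lem:base}, and the observation that a line has the same contribution when it is blown up again. The numerical identity used when $F^{\mathrm{main}}$ is the identity map is taken from \cite{Got26}. No result of these papers is assumed below.

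Section~\ref{sec:prelim} fixes notation and recalls standard facts. Section~\ref{sec:resolution} contains the two lemmas that resolve the orbit map. Section~\ref{sec:degrees} deduces the degree formula, and Section~\ref{sec:examples} gives examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Forms and Matrices}

Let $V_a$ be the space of binary forms of degree $a$. By a \emph{form} we mean a nonzero element $A(x,y)$ of some $V_a\otimes V_b$, and its \emph{total degree} is $n=a+b$. We use the affine coordinate $z=z_1/z_0$ on $\pone$ and keep the letter $A$ for the dehomogenized polynomial. If the curve $A=0$ does not contain the diagonal $\Delta\subset\pone\times\pone$, we put
\[ i_P(A):=\ord_PA(z,z),\qquad\text{so that}\qquad\sum_{P\in\pone}i_P(A)=n. \]

Let $\proj^3$ be the projective space of $2\times2$ matrices, acting on columns $(z_0,z_1)^t$. The complement of $G$ is the quadric $Q=\{\det=0\}$, which is identified with $\pone\times\pone$ by taking image and kernel. For $P\in\pone$, let $\ell_P\subset Q$ be the line of matrices with image $P$. These lines are pairwise disjoint and linearly equivalent on $Q$. We write $H$ for the hyperplane class of $\proj^3$ and for its pullbacks.

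\subsection{Orbit Maps and Predegrees}

Following \cite{AF93a}, we define the \emph{predegree} of a form $A$ by
\[ \pdeg A:=(\#\stab_G[A])\,\deg\ol{G\cdot[A]}_{\mathrm{red}} \]
if the orbit has dimension three, and by $\pdeg A:=0$ otherwise. The orbit is parametrized by the \emph{orbit map}
\[ \mu_A:\proj^3\dashrightarrow\proj(V_a\otimes V_b),\qquad g\longmapsto[A(gx,gy)]. \]
The coefficients of $A(gx,gy)$ are homogeneous of degree $n$ in $g$. They generate the \emph{base ideal} $\base(A)\subset\oshf_{\proj^3}$, which is the unit ideal on $G$.

Let $X\to\proj^3$ be a birational morphism from a smooth projective threefold. When $\mu_A$ becomes a morphism on $X$, we write $D_A$ for the pullback to $X$ of the hyperplane class of $\proj(V_a\otimes V_b)$. We use three standard facts.
\begin{enumerate}
\item[(a)] If $\base(A)\oshf_X=\oshf_X(-B)$ for a divisor $B$, then $\mu_A$ is a morphism on $X$ and $D_A=nH-B$. Indeed, the coefficients have no common zero after division by an equation of $B$.
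\item[(b)] If $\mu_A$ and $\mu_{A'}$ are morphisms on $X$, then so is $\mu_{AA'}$, and $D_{AA'}=D_A+D_{A'}$. Indeed, multiplication of forms is bilinear and has no zero divisors, so it defines a morphism on the product of the projective spaces that pulls $\oshf(1)$ back to $\oshf(1,1)$.
\item[(c)] If $\mu_A$ is a morphism on $X$, then $\pdeg A=D_A^3$. This is the projection formula, since the fibers of $\mu_A|_G$ are the cosets of the stabilizer.
\end{enumerate}

Finally, let $\beta$ be the blow-up of a smooth curve $C$ in a smooth projective threefold $X$, with exceptional divisor $E$. For a divisor class $D$ on $X$ one has $(\beta^*D)^2E=0$, $(\beta^*D)E^2=-D\cdot C$ and $E^3=-\deg N_{C/X}$ (\cite[Proposition 4.1 and Corollary 4.2.2]{Ful98}). Hence, for every integer $c$,
\begin{equation}\label{eq:blowup}
(\beta^*D-cE)^3=D^3-3c^2\,(D\cdot C)+c^3\deg N_{C/X}.
\end{equation}

\section{Resolution of Orbit Maps}\label{sec:resolution}

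\subsection{The Base Ideal of a Smooth Curve}

For an effective divisor $Z$ on the surface $Q$, let $\ideal_Z$ be its ideal sheaf in the ambient threefold.

\begin{lemma}\label{lem:base}
Suppose that the curve $A=0$ is smooth and does not contain $\Delta$. Then $\base(A)=\ideal_Z$ for $Z=\sum_Pi_P(A)\,\ell_P$.
\end{lemma}

\begin{proof}
After exchanging coordinates in the source or the target if necessary, we may work on the chart of $\proj^3$ where the upper left entry is nonzero. It has coordinates $(s,t,u)$ given by
\[ g=\begin{pmatrix}1&u\\s&su+t\end{pmatrix}
    =\begin{pmatrix}1&0\\s&t\end{pmatrix}\begin{pmatrix}1&u\\0&1\end{pmatrix}. \]
Here $Q=\{t=0\}$ and $\ell_P=\{t=0,\ s=P\}$, so $\ideal_Z=(A(s,s),t)$. The second factor acts on the coefficients of a form by a matrix invertible over $k[u]$, and so does not change the ideal they generate. The first factor is $z\mapsto s+tz$. Thus $\base(A)$ is generated by the coefficients, with respect to $x$ and $y$, of
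\[ A(s+tx,s+ty)=A(s,s)+tA_x(s,s)\,x+tA_y(s,s)\,y+t^2(\cdots). \]
All of them lie in $(A(s,s),t)$. By smoothness, $A(s,s)$, $A_x(s,s)$ and $A_y(s,s)$ generate the unit ideal of $k[s]$. Therefore $\base(A)$ contains $t$ as well as $A(s,s)$.
\end{proof}

\subsection{Blowing Up Lines on the Quadric}

Since $\ell_P$ is a Cartier divisor on $Q$, the strict transform of $Q$ in the blow-up of $\ell_P$ maps isomorphically to $Q$. We identify the two surfaces. In particular, the new threefold again contains all the lines $\ell_R\subset Q$, including $\ell_P$, and we may blow up any of them. We call a threefold obtained from $\proj^3$ by finitely many such steps a \emph{tower}. Every tower is smooth and projective.

\begin{lemma}\label{lem:step}
Let $X$ be a tower, and let $\beta:X'\to X$ be the blow-up of $\ell_P\subset Q$, with exceptional divisor $E$.
\begin{enumerate}
\item[(1)] For an effective divisor $Z=\sum_Rm_R\ell_R$ on $Q$, we have
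\[ \ideal_Z\,\oshf_{X'}=\begin{cases}
\ideal_{Z-\ell_P}\cdot\oshf_{X'}(-E)&(m_P\geq1),\\
\ideal_Z&(m_P=0),
\end{cases} \]
where the ideals on the right are taken in $X'$.
\item[(2)] If $D$ is the sum of $nH$ and a divisor exceptional for $X\to\proj^3$, then
\[ (\beta^*D-cE)^3=D^3-(3nc^2-2c^3). \]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) There is nothing to prove away from $\ell_P$, or if $m_P=0$. Let $m=m_P\geq1$. Near a point of $\ell_P$, choose local equations $Q=\{t=0\}$ and $\ell_P=\{s=t=0\}$, so that $\ideal_Z=(s^m,t)$. On the chart $t=st'$ we have $E=\{s=0\}$, $Q=\{t'=0\}$ and $(s^m,t)=s\cdot(s^{m-1},t')$. The chart $s=ts'$ does not meet $Q$, and there $E=\{t=0\}$ and $(s^m,t)=(t)$.

(2) Choose a line $\ell_R$ that has never been blown up. The morphism $X\to\proj^3$ is an isomorphism over a neighborhood of $\ell_R$, so $D\cdot\ell_R=n$ and $-K_X\cdot\ell_R=4$. The same equalities hold for $\ell_P$, which is linearly equivalent to $\ell_R$ on $Q\subset X$. By adjunction $\deg N_{\ell_P/X}=4-2=2$, and \eqref{eq:blowup} applies.
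\end{proof}

\section{Computation of Orbit Degrees}\label{sec:degrees}

\subsection{Unions of Smooth Curves}

Put $\delta_n(c):=c(c-1)(3n-2-2c)$. Then $\delta_n(0)=\delta_n(1)=0$ and
\begin{equation}\label{eq:delta}
3nc^2-2c^3=(3n-2)c+\delta_n(c).
\end{equation}

\begin{proposition}\label{prop:union}
Let $A=A_1\cdots A_r$ be a form of total degree $n$, where each curve $A_\nu=0$ is smooth and does not contain $\Delta$. The factors need not be distinct. For $P\in\pone$ and $j\geq1$, put $c_{P,j}:=\#\{\nu\mid i_P(A_\nu)\geq j\}$. Then
\[ \pdeg A=n(n-1)(n-2)-\sum_{P,j}\delta_n(c_{P,j}). \]
\end{proposition}

\begin{proof}
Let $X$ be the tower obtained by blowing up each $\ell_P$ exactly $\max_\nu i_P(A_\nu)$ times. Let $E_{P,j}$ be the total transform on $X$ of the exceptional divisor of the $j$-th blow-up of $\ell_P$. Lemma~\ref{lem:base} and repeated use of Lemma~\ref{lem:step}(1) give
\[ \base(A_\nu)\,\oshf_X=\oshf_X\Bigl(-\sum_P\ \sum_{j=1}^{i_P(A_\nu)}E_{P,j}\Bigr). \]
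By (a) and (b), $\mu_A$ is a morphism on $X$, and $D_A=nH-\sum_{P,j}c_{P,j}E_{P,j}$. By (c) and repeated use of Lemma~\ref{lem:step}(2),
\[ \pdeg A=D_A^3=n^3-\sum_{P,j}\bigl(3nc_{P,j}^2-2c_{P,j}^3\bigr). \]
Since $\sum_{P,j}c_{P,j}=\sum_{\nu,P}i_P(A_\nu)=n$, the assertion follows from \eqref{eq:delta} and $n^3-(3n-2)n=n(n-1)(n-2)$.
\end{proof}

\subsection{Dynamical Systems with Holes}

The next statement contains Theorem~\ref{thm:intro}. It also shows that the right-hand side of the formula vanishes exactly when the orbit has dimension less than three.

\begin{theorem}\label{thm:main}
For every $[F]\in\crat_d$, with $c_P$ as in Theorem~\ref{thm:intro},
\[ \pdeg F=(d^3-d)-\sum_{P\in\pone}\delta_{d+1}(c_P). \]
\end{theorem}

\begin{proof}
The irreducible factors of $F$ define vertical lines and the graph of the morphism $F^{\mathrm{main}}:\pone\to\pone$. All of these curves are smooth.

If $F^{\mathrm{main}}$ is not the identity, then Proposition~\ref{prop:union} applies with $n=d+1$. The number $c_{P,1}$ counts the factors vanishing at $(P,P)$, so $c_{P,1}=c_P$. A vertical line has $i_P\leq1$ for all $P$. Hence for $j\geq2$ only the graph can contribute to $c_{P,j}$, so $c_{P,j}\leq1$ and $\delta_{d+1}(c_{P,j})=0$. This is the formula.

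If $F^{\mathrm{main}}$ is the identity, then $F=(x_0y_1-x_1y_0)\,h(x)$ with $h$ of degree $e=d-1$, and $c_P=m_P+1$ for $m_P:=\ord_Ph$. Multiplication by $x_0y_1-x_1y_0$ is a $G$-equivariant linear embedding $\proj(V_e)\to\crat_d$. Applying Proposition~\ref{prop:union} to the linear factors of $h$, we get
\[ \pdeg F=\pdeg h=e(e-1)(e-2)-\sum_P\delta_e(m_P). \]
This is again the formula, because $\sum_Pm_P=e$ and
\[ d^3-d=e(e-1)(e-2)+6e^2,\qquad\delta_{e+2}(m+1)=\delta_e(m)+6em.\qedhere \]
\end{proof}

\begin{remark}
In \cite{Got26} the formula is also stated with $\min(\ord_Pf_+,\ord_Pf_-+1)$ in place of $c_P$, where
\[ f_+=F(z,z),\qquad f_-=\bigl((\partial_{x_0}\partial_{y_1}-\partial_{x_1}\partial_{y_0})F\bigr)(z,z). \]
The two numbers agree. By equivariance we may take $P=0$. Then $c_P$ is the multiplicity of the curve $F=0$ at the origin, that is, the least $c$ for which the homogeneous part $px^{c-1}y+qx^c$ of $F(x,y)$ is nonzero. This part contributes $(p+q)z^c$ to $f_+$ and $((d+1-c)p-cq)z^{c-1}$ to $f_-$. The determinant of these two linear forms in $(p,q)$ is $-(d+1)\neq0$, so both vanish only if $p=q=0$.
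\end{remark}

\section{Examples}\label{sec:examples}

\begin{example}
Let $d=2$. Since $\delta_3(2)=\delta_3(3)=6$, the orbit of $[F]\in\crat_2$ has dimension three exactly when $c_P\leq1$ for all $P$. In that case the predegree is $6$.
\end{example}

\begin{example}
Let $F=x^{d-2}(y-x-x^2)$. The map $z\mapsto z+z^2$ has a double fixed point at $0$ and a simple one at $\infty$, and the depth at $0$ is $d-2$. We blow up $\ell_0$ twice and $\ell_\infty$ once, and obtain
\[ D_F=(d+1)H-(d-1)E_{0,1}-E_{0,2}-E_{\infty,1}. \]
Thus $\pdeg F=(d^3-d)-\delta_{d+1}(d-1)=6(d-1)$.
\end{example}

\begin{example}
For correspondences, the terms with $j\geq2$ can be nonzero. The two components of $A=(y-x-1)(y-x+1)$ are both tangent to $\Delta$ at infinity, so $c_{\infty,1}=c_{\infty,2}=2$. Proposition~\ref{prop:union} gives $\pdeg A=24-2\delta_4(2)=0$, in agreement with the invariance of $A$ under all translations.
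\end{example}

\begin{thebibliography}{DeM05}

\bibitem[AF93a]{AF93a}
P.~Aluffi and C.~Faber, \emph{Linear orbits of $d$-tuples of points in $\mathbb{P}^1$}, J. Reine Angew. Math. \textbf{445} (1993), 205--220; arXiv:alg-geom/9205005.

\bibitem[AF93b]{AF93b}
P.~Aluffi and C.~Faber, \emph{Linear orbits of smooth plane curves}, J. Algebraic Geom. \textbf{2} (1993), 155--184; arXiv:alg-geom/9206001.

\bibitem[DeM05]{DeM05}
L.~DeMarco, \emph{Iteration at the boundary of the space of rational maps}, Duke Math. J. \textbf{130} (2005), no.~1, 169--197.

\bibitem[Deo26]{Deo26}
A.~Deopurkar, \emph{Equivariant classes of orbit closures in $\mathrm{GL}(2)$-representations}, Selecta Math. (N.S.) \textbf{32} (2026), no.~3, Paper No.~60. Theorem numbers refer to arXiv:2405.09849.

\bibitem[Ful98]{Ful98}
W.~Fulton, \emph{Intersection theory}, second ed., Springer-Verlag, Berlin, 1998.

\bibitem[Got26]{Got26}
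R.~Gotou, \emph{Chow quotient moduli space of dynamical systems on the projective line and rescaling limits}, preprint, 2026, arXiv:2609.07668.

\bibitem[Tim00]{Tim00}
D.~A. Timashev, \emph{Cartier divisors and geometry of normal $G$-varieties}, Transform. Groups \textbf{5} (2000), no.~2, 181--204.

\end{thebibliography}

\end{document}
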